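\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rv}{rv}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\sub}{\subseteq}

\title{A direct construction of the infinitesimal subgroup in some dp-minimal valued fields}
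\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite group interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field. Halevi, Hasson and Peterzil showed that each of the sorts $K$, $\Gamma$, $K/\CO$ and $\bk$ determines a minimal type-definable subgroup of $G$, and that these four subgroups generate their direct product. We give a short proof, which includes the construction of the subgroups. It works inside $G$ throughout, with no passage to a quotient by a finite subgroup.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns groups interpretable in three families of dp-minimal valued fields. In \cite{Fields,Gps,Inf}, Halevi, Hasson and Peterzil developed a way to study such a group $G$ through four \emph{distinguished sorts}: the field $K$, the value group $\Gamma$, the quotient $K/\CO$ by the valuation ring, and the residue field $\bk$. For each such sort $D$ they consider the subsets of $G$ that are \emph{almost strongly internal to $D$}, meaning that they admit a definable finite-to-one map into a power of $D$. Let $r_D$ be the largest dp-rank of such a subset (the \emph{almost $D$-rank} of $G$).

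Our purpose is to give a simpler proof of the main theorem of \cite{Inf}:

\begin{introtheorem}\label{T:main}
Let $G$ be an infinite group interpretable in a valued field $\CK$ which is $V$-minimal, power bounded $T$-convex or $p$-adically closed.
\begin{enumerate}
\item For each distinguished sort $D$ there is a least group $\nu_D$ among the type-definable subgroups of $G$ that are almost strongly internal to $D$ and have dp-rank $r_D$.
\item In a sufficiently saturated $\widehat\CK\succ\CK$, the groups $\nu_K$, $\nu_\Gamma$, $\nu_{K/\CO}$ and $\nu_{\bk}$ commute pairwise. The group they generate is infinite and type-definable, and it is their internal direct product.
\end{enumerate}
\end{introtheorem}

The proof in \cite{Inf} takes the subgroups from \cite{Gps}, where they are built from infinitesimal vicinities in a quotient of $G$ by a finite normal subgroup. It then shows that this finite subgroup can be taken trivial, except for $K/\CO$ in the $p$-adic case, where it is canonical and $\nu_D$ is obtained as a preimage. These steps and the proof of commutation rely on a description of $\nu_D$ for each sort, drawn from \cite{Gps,Semisimple}, which uses differentiability in $K$ and $\bk$ and local linearity in $\Gamma$ and $K/\CO$.

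Here we call a definable $Y\sub G$ \emph{large} if it is almost strongly internal to $D$ and has dp-rank $r_D$, and we start from the formula
\[
\nu_D=\bigcap\{YY^{-1}: Y\text{ large}\}.
\]
The main point is that, for unstable $D$, \emph{every large set contains a product of two large sets}, while every such product contains a translate of $\nu_D$. Part (1) follows in a few lines, in the same way for all unstable sorts and with no need for injective charts. The same lemmas show in one paragraph that the four groups normalize each other. It remains to exclude finite overlaps between them. Except when $D=\Gamma$, we deduce this from an equality $\acl=\dcl$ (see Lemma \ref{L:acl=dcl}).

Besides the classical results collected in Fact \ref{F:settings}, we quote two statements from \cite{Gps}, both about definable sets rather than groups, and both also quoted in \cite{Inf}. They are Fact \ref{F:foreign}, that distinct distinguished sorts are foreign, and Fact \ref{F:exists}, which is needed only for the word ``infinite'' in (2). Given these, the proof uses no vicinities, no differentiability, and no description of the definable functions or subgroups in $K/\CO$. We do not reprove the further results of \cite{Inf}, such as those on subgroups and products.

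Several ideas are borrowed. Infinitesimals defined by difference sets are due to Johnson \cite{Johnson}, and the formula above appears in \cite[\S4]{Inf} as a consequence of the earlier construction. Lemmas \ref{L:descent} and \ref{L:generic}, which we reprove, and the device of minimizing the size of fibers come from \cite{Gps}. Lemma \ref{L:free} plays the role of the local analysis in \cite[\S5]{Inf}, and we follow that section in deriving commutation from mutual normalization and trivial intersection. The use of a power map for $\Gamma$ is adapted from \cite[\S3]{Inf}. For related work on definable groups, see \cite{ACG} on product sets in distal groups and \cite{Johnson26} on group topologies in t-minimal theories.

\section{Background and preliminaries}

\subsection{Conventions}
As in \cite{Inf}, the $\CL$-structure $\CK$ is $(|\CL|+2^{\aleph_0})^+$-saturated and $\widehat\CK\succ\CK$ is $|K|^+$-saturated. \emph{Definable} means definable with parameters in $\CK^{\mathrm{eq}}$, and $\acl$ and $\dcl$ include imaginaries. A \emph{type-definable} set is the set of realizations in $\widehat\CK$ of a partial type over $\CK$. When we compare it with a definable set, we evaluate the latter in $\widehat\CK$ too. It is almost strongly internal to $D$ if some definable superset is. Unless we say otherwise, other elements come from $\CK$, and parameter sets are finite and define the sets and maps under discussion. We freely name elements of $K$; in particular $G$ is $\emptyset$-definable.

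We write $\rk$ for dp-rank. It is subadditive, additive on cartesian products, and invariant under interalgebraicity. The rank of a finite union is the maximum of the ranks, and $\rk(a/A)=0$ exactly when $a\in\acl(A)$. A point $a$ of an $A$-definable set $X$ is \emph{generic} over $A$ if $\rk(a/A)=\rk(X)$. Generic points exist. By subadditivity, if $(a,b)$ is generic in $X\times Y$ over $A$, then $a$ is generic in $X$ over $Ab$.

\subsection{The three settings}
In each setting $K$ is dp-minimal, hence so is every infinite distinguished sort. For the following see \cite{HK,Holly} in case (1), \cite{DL} in case (2) and \cite{Denef,Skolem,Cluckers} in case (3), or the summaries in \cite[\S2]{Fields} and \cite[\S2]{Gps}.

\begin{fact}\label{F:settings}
\begin{enumerate}
\item Let $\CK$ be $V$-minimal. Every definable subset of $K$ is a finite Boolean combination of balls (points included) that are algebraic over its code. The sorts $\bk$ and $\Gamma$ are stably embedded; $\bk$ is a pure algebraically closed field of characteristic $0$, and $\Gamma$ is a pure divisible ordered abelian group.
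\item Let $\CK$ be $T$-convex. Every definable subset of $K$ is a finite union of convex sets. Hence the same holds in the densely ordered groups $\Gamma$, $K/\CO$ and $\bk$.
\item Let $\CK$ be $p$-adically closed. For each definable $X\sub K$ there are $m\in\Nn$ and a finite nonempty $F\sub K$ such that, for $a\notin F$, the ball $\{x: v(x-a)>m+\max_{c\in F}v(a-c)\}$ is contained in $X$ or disjoint from it. After naming constants, $K$ has definable Skolem functions. The sort $\Gamma$ is a stably embedded pure $\Zz$-group, and $\bk$ is finite.
\end{enumerate}
In cases (1) and (3), definable functions on $\Gamma^n$ are piecewise affine with rational coefficients.
\end{fact}

\begin{fact}[{\cite[Proposition 9.3]{Gps}}]\label{F:foreign}
If $D\neq E$ are distinguished sorts, then no infinite definable subset of $D^n\times E^l$ projects finite-to-one to both factors. Thus, if a tuple from $D$ and a tuple from $E$ are interalgebraic over a set, then both are algebraic over it.
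\end{fact}

\begin{fact}[{\cite[Lemmas 7.3, 7.6 and 7.10]{Gps}}]\label{F:exists}
Every infinite definable set has an infinite definable subset that is almost strongly internal to some distinguished sort.
\end{fact}

\subsection{Neighborhoods in the unstable sorts}
The \emph{unstable} sorts are the infinite distinguished sorts other than $\bk$ in the $V$-minimal case. Let $D$ be one of them.

\begin{definition}
A \emph{basic neighborhood} in $D$ is an \textbf{infinite} set of the following form:
\begin{itemize}
\item $\{x\in D: v(x)>t\}$ with $t\in\Gamma$, if $D$ is $K$ or $K/\CO$ (where $v(0)=\infty$);
\item $(-t,t)$ with $t\in D$, if $D$ is $\Gamma$ or $\bk$ and is densely ordered;
\item $(-t,t)\cap N\Gamma$ with $t\in\Gamma$ and an integer $N\geq 1$, if $D=\Gamma$ is a $\Zz$-group.
\end{itemize}
\end{definition}

The basic neighborhoods form a filter base. Every non-torsion element of $D$ lies outside $B-B$ for some basic neighborhood $B$. Multiplication by a positive integer is finite-to-one on $D$.

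Call $t$ \emph{free over $C$} if $\rk(a/At)=\rk(a/A)$ for every $A\sub C$ and every tuple $a$ from $C$.

\begin{lemma}\label{L:free}
For any $C$, every basic neighborhood $B$ contains a basic neighborhood defined over an element $t$ that is free over $C$.
\end{lemma}
\begin{proof}
We choose a complete type $q(t)$ over $\CK$. If $D=K$, it is the type at $+\infty$ in $\Gamma$ of an element divisible by all positive integers. If $D\neq K$ and $\CK$ is not $p$-adically closed, it is the type $0^-$ in $\Gamma$ for $D=K/\CO$, and the type $0^+$ in $D$ otherwise. If $D\neq K$ and $\CK$ is $p$-adically closed, it is the limit along a non-principal ultrafilter of $-1,-2,\dots$ for $D=K/\CO$, and of $1,2,\dots$ for $D=\Gamma$. In each case $q$ is invariant: whether $\varphi(t,c)\in q$ depends only on $\tp(c)$.

Let $t$ realize $q$ over $C$ and the parameter of $B$. Replacing that parameter by $t$ gives an infinite subset of $B$. Given $A$ and $a$ in $C$, take an ict-pattern of depth $\rk(a/A)$ in $\tp(a/A)$, witnessed by countably many realizations $a_\eta$. If $t'$ realizes $q$ over $A$ and all the $a_\eta$, then $a_\eta t'\equiv_A at$ for every $\eta$, by invariance. So the same pattern shows $\rk(a/At)\geq\rk(a/A)$.
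\end{proof}

A tuple is \emph{independent} over $A$ if no coordinate is algebraic over $A$ and the other coordinates. We do not assume that $\acl$ satisfies exchange.

\begin{lemma}\label{L:box}
If $a\in D^n$ is independent over $A$, then every $A$-definable $X\sub D^n$ containing $a$ contains $a+B^n$ for some basic neighborhood $B$. Consequently, a tuple $a\in D^n$ is independent over $A$ if and only if $\rk(a/A)=n$.
\end{lemma}
\begin{proof}
Let $n=1$, and call $b\in X$ interior if $b+B\sub X$ for some $B$. By Fact \ref{F:settings}, only countably many points of $X$ are not interior. Indeed, for $D=K$ there are finitely many. In the other densely ordered sorts they are endpoints of convex components. In a $\Zz$-group, $X$ is a finite union of intervals intersected with congruence classes, and they lie at finite distance from the endpoints. For $K/\CO$, apply Fact \ref{F:settings} to the preimage of $X$ in $K$. In case (1) a non-interior coset of $\CO$ must contain one of the finitely many balls. In case (3) it must differ by a torsion element from $c+\CO$ for some $c\in F$, and the torsion subgroup is countable. Now being interior depends only on the type over $A$, and the non-algebraic type $\tp(a/A)$ has uncountably many realizations. So $a$ is interior.

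For $n>1$ write $a=(a',a_n)$. The case $n=1$, over $Aa'$, gives $B$ with $\{a'\}\times(a_n+B)\sub X$. By Lemma \ref{L:free} we may assume that $B$ is defined over some $t$ free over $Aa$. Then $a'$ is independent over $Aa_nt$, and we apply induction to $\{x':\{x'\}\times(a_n+B)\sub X\}$.

By compactness, the realizations of an independent type in $D^n$ now include a product of $n$ infinite sets, so the type has rank $n$. A dependent $n$-tuple has smaller rank, by dp-minimality and subadditivity.
\end{proof}

In particular, let $f:W\to D^l$ be $A$-definable and finite-to-one. Then each $w\in W$ is interalgebraic over $A$ with an independent tuple of length $\rk(w/A)$, namely a minimal subtuple of $f(w)$ over which (together with $A$) it is algebraic.

\section{Infinitesimal subgroups}

Fix a distinguished sort $D$ and put $r=r_D$.

\begin{definition}
A definable $Y\sub G$ is \emph{$D$-large}, or just \emph{large}, if it is almost strongly internal to $D$ and $\rk(Y)=r$. We let $\nu=\nu_D$ be the type-definable set $\bigcap\{YY^{-1}:Y\text{ large}\}$.
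\end{definition}

Translates and inverses of large sets are large. Hence $e\in\nu=\nu^{-1}$, and \textbf{every element of $G(\CK)$ normalizes $\nu$}.

\begin{proposition}\label{P:nu}
\begin{enumerate}
\item The set $\nu$ is a subgroup of rank $r$, almost strongly internal to $D$.
\item If $Y$ is large, then finitely many translates $hY$ with $h\in G(\CK)$ cover $\nu$. If $D$ is unstable, one translate suffices.
\item Every type-definable subgroup $\mu$ of rank $r$ that is almost strongly internal to $D$ contains $\nu$.
\end{enumerate}
\end{proposition}

Clause (3) is immediate. Given a definable $U\supseteq\mu$, compactness gives a definable $Y\supseteq\mu$, almost strongly internal to $D$, with $YY^{-1}\sub U$. This $Y$ is large, so $\nu\sub U$. If $r=0$, then $\nu=\{e\}$ and there is nothing more to prove. So we assume $r>0$ and prove (1) and (2).

\subsection{The unstable sorts}
Assume that $D$ is unstable. The maximality of $r$ enters through the next two lemmas.

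\begin{lemma}\label{L:descent}
If $c\in G$ is interalgebraic over $A$ with a tuple $d\in D^n$ independent over $A$, then $n\leq r$.
\end{lemma}
\begin{proof}
Take an $A$-definable $R\sub G\times D^n$ containing $(c,d)$, with both projections finite-to-one. Since the fiber $R_c$ is finite, there are an integer $l\geq1$ and a basic neighborhood $B$ such that $(x,y)=(c,d)$ satisfies
\[
\forall y'\in R_x\ \bigl(y'-y\in(B-B)^n\ \rightarrow\ ly'=ly\bigr).
\]
Here $B$ excludes the non-torsion differences and $l$ kills the others. Shrinking $B$, we may assume that it is defined over some $t$ free over $Ad$. Let $R'$ be the set of pairs in $R$ satisfying this formula. By Lemma \ref{L:box} over $At$, its projection to $D^n$ contains $d+B_1^n$ for some basic neighborhood $B_1\sub B$. So $R''=R'\cap(G\times(d+B_1^n))$ has rank $n$. Now $\{(x,ly):(x,y)\in R''\}$ is the graph of a finite-to-one function on a subset of $G$ of rank $n$.
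\end{proof}

\begin{lemma}\label{L:generic}
Let $W$ be almost strongly internal to $D$, let $Y$ be large, and let $(w,y)$ be generic in $W\times Y$ over $A$. If $c\in G$ is interalgebraic with $y$ over $Aw$, then $w$ is generic in $W$ over $Ac$.
\end{lemma}
\begin{proof}
Over $A$, the points $w$ and $y$ are interalgebraic with tuples $a\in D^n$ and $b\in D^r$, where $n=\rk(W)$. The tuple $(a,b)$ has rank $n+r$, so it is independent over $A$. If $w$ is not generic over $Ac$, then, say, $a_1\in\acl(A'c)$ with $A'=Aa_2\dots a_n$. So $c$ is interalgebraic over $A'$ with $(a_1,b)$, which is independent over $A'$ and has length $r+1$. This contradicts Lemma \ref{L:descent}.
\end{proof}

A generic point of a large set is algebraic over $r$ coordinates of its image, so some large set has a definable finite-to-one map into $D^r$. By saturation, the fibers of such a map have bounded size. \textbf{Fix a large set $X$ and such a map $f:X\to D^r$ whose largest fiber is as small as possible}, and name their parameters.

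\begin{lemma}\label{L:chart}
\begin{enumerate}
\item Let $x$ be generic in $X$ over $C$, and let $V\ni x$ be $C$-definable. Then $V$ contains a large set defined over $xt$, for some $t$ free over $Cx$.
\item Every definable $R\sub X\times X$ of rank $2r$ contains $Y_1\times Y_2$ for some large $Y_1,Y_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $C$-definable set $\{z\in X\cap V: f^{-1}(f(z))\not\sub V\}$ contains no whole fiber of $f$. By the choice of $f$ it is not large, so it does not contain $x$. Thus $f(x)$ lies in $\{u\in f(X):f^{-1}(u)\sub V\}$. By Lemmas \ref{L:box} and \ref{L:free}, this set contains $f(x)+B^r$, with $B$ defined over some $t$ free over $Cx$. Take $f^{-1}(f(x)+B^r)$.

(2) Let $(x_1,x_2)$ be generic in $R$ over $A$. By (1) with $C=Ax_1$, the fiber $R_{x_1}$ contains a large $Y_2$ defined over $x_2t$, where $\rk(x_1/Ax_2t)=\rk(x_1/Ax_2)=r$. The set $Y_1=\{x\in X:\{x\}\times Y_2\sub R\}$ is defined over $Ax_2t$ and contains $x_1$, so it is large.
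\end{proof}

\begin{lemma}\label{L:products}
Let $Y$ and $Y'$ be large.
\begin{enumerate}
\item $Y\cap Y'c$ is large for some $c\in G(\CK)$.
\item $YY'$ contains $\nu c$ for some $c\in G(\CK)$.
\item $Y$ contains a product of two large sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $(y,y')$ generic in $Y\times Y'$ over $A$, and put $c=y'^{-1}y$. Then $y\in Y\cap Y'c$, and $y$ is generic over $Ac$ by Lemma \ref{L:generic}.

(2) By (1) there are $c$ and a large $Z$ with $Z^{-1}=Y^{-1}\cap Y'c^{-1}$. Then $\nu\sub ZZ^{-1}\sub YY'c^{-1}$.

(3) Take $(x_1,x_2,y)$ generic in $X\times X\times Y$ over $A$, and put $c=(x_1x_2)^{-1}y$. By Lemma \ref{L:generic}, $(x_1,x_2)$ is generic over $Ac$. So $\{(z_1,z_2)\in X\times X:z_1z_2c\in Y\}$ has rank $2r$. Lemma \ref{L:chart}(2) gives large $Y_1,Y_2$ with $Y_1\cdot(Y_2c)\sub Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nu} for unstable $D$]
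Let $Y$ be large. By Lemma \ref{L:products}(3), it contains a product of four large sets. By Lemma \ref{L:products}(2), it therefore contains a set $\nu c\nu c'=\nu\nu h$, where $c,c'\in G(\CK)$ and $h=cc'$. In particular $h\in Y$, and
\[
\nu\nu\sub Yh^{-1}\sub YY^{-1}.
\]
As $Y$ was arbitrary, $\nu$ is a group. Also $h\nu=\nu h\sub Y$. This gives (2), and shows that $\nu$ is almost strongly internal to $D$ and has rank at most $r$.

For the lower bound, choose $h$ with $\nu h\sub X$. The sets $YY^{-1}$ form a filter base by Lemma \ref{L:products}(1), and each has rank at least $r$. By compactness, $\nu h$ is thus the intersection of a filter base of large subsets $U$ of $X$. Each $f(U)$ contains a product of $r$ infinite sets, by Lemma \ref{L:box}. By compactness so does $f(\nu h)$, and hence $\rk(\nu)\geq r$.
\end{proof}

\subsection{The stable sort}
Here the usual stabilizer argument applies, as in \cite[\S6]{Gps}.

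\begin{proof}[Proof of Proposition \ref{P:nu} for $D=\bk$ and $\CK$ $V$-minimal]
Let $g:W\to\bk^n$ be definable and finite-to-one. On definable subsets of $W$, the rank equals Morley rank and is definable in families. If $\pi:W\to W'$ is a definable surjection, send $w'\in W'$ to the code of $g(\pi^{-1}(w'))$. By stable embeddedness and elimination of imaginaries in $\bk$, this is a definable map into a power of $\bk$, and it is finite-to-one because $g$ is. So almost strong internality to $\bk$ passes to images, and a product of large sets is large.

Take a large $Y_0$ of Morley degree $1$, and consider the definable group
\[
S_0=\{h\in G:\rk(hY_0\cap Y_0)=r\}\sub Y_0Y_0^{-1}.
\]
The translates $hY_0$ with $h\in Y_0$ lie in the large set $Y_0Y_0$, so there are finitely many of them up to sets of smaller rank. Hence finitely many left cosets of $S_0$ cover $Y_0$. So $S_0$ is large, and so is its connected component $S$.

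Let $Y$ be any large set. As $SY$ is large, it is a finite union of right cosets of $S$. So $P=S\cap Yh$ has rank $r$ for some $h$. By connectedness, $S=PP^{-1}\sub YY^{-1}$. Since $S=SS^{-1}$ is itself large, $\nu=S$. In particular, \textbf{$\nu$ is a definable normal subgroup of $G$}. Finally, finitely many translates $s_iP$ cover $S$, and then the sets $hs_iY$ cover $hSh^{-1}=S$.
\end{proof}

\section{Finite subgroups of the infinitesimal groups}

Call $D$ \emph{exceptional} if $D=\bk$ and $\CK$ is $V$-minimal, or if $D=K/\CO$ and $\CK$ is $p$-adically closed. Each setting has at most one exceptional sort. In this section we exclude torsion points of $G(\CK)$ from the remaining $\nu_D$.

We begin with two lemmas that do not involve $G$. Let $\m$ be the maximal ideal of $\CO$ and let $\rv:K^\times\to\RV=K^\times/(1+\m)$ be the quotient map. The $T$-convex case of the first lemma is \cite[Lemma 2.16]{Mellor}. The averaging in its other case is the standard way to embed finite sets in powers of $\RV$; see \cite{HK} and \cite[Lemma 4.10]{Yin}.

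\begin{lemma}\label{L:acl=dcl}
Let $A\sub\CK^{\mathrm{eq}}$ be of any size. If $\CK$ is $T$-convex, or if $\CK$ is $V$-minimal and $A\supseteq\RV$, then $\acl(A)=\dcl(A)$.
\end{lemma}
\begin{proof}
We first show that a subset of $K$ whose code lies in $\acl(A)$ is $A$-definable. In the $T$-convex case it suffices to treat an initial segment. Its finitely many conjugates over $A$ are linearly ordered by inclusion, so there is only one.

In the $V$-minimal case it suffices to treat a ball. Its conjugates $b_1,\dots,b_n$ over $A$ have the same radius, as $\Gamma\sub\dcl(A)$. So they are cosets of one $\Qq$-subspace $I$ of $K$, of the form $u\CO$ or $u\m$ with $u\in K$. Their average $b\in K/I$ is $A$-definable. Suppose $n>1$. Then no $b_i$ equals $b$, so $\rv$ is constant on each $b_i-b$. Its value does not depend on $i$, because $\RV\sub A$. Choose $z_i\in b_i-b$. As the residue characteristic is $0$, we get $v(\sum z_i)=v(z_1)$. This is impossible, since $\sum z_i\in I$ and $z_1\notin I$.

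Now let $x\in\acl(A)$, and choose $y_1,\dots,y_n\in K$ with $x\in\dcl(Ay_1\dots y_n)$. We show $x\in\dcl(A)$ by induction on $n$, for all $A$ at once. For $n>0$, the induction hypothesis over $Ay_1$ gives $x=g(y_1)$ for some $A$-definable partial function $g$ on $K$. The set $g^{-1}(x)$ is $A$-definable by the first part, hence so is $x$.
\end{proof}

\begin{lemma}\label{L:RV}
Let $\CK$ be $V$-minimal, let $d$ lie in $K$ or $K/\CO$, and let $\xi\in\RV$. If $d\notin\acl(A)$, then $d\notin\acl(A\xi)$.
\end{lemma}
\begin{proof}
First take $\xi$ in $\Gamma$ or $\bk$ instead. Suppose that $\varphi(d,\xi)$ holds, where $\varphi$ is over $A$ and every $\varphi(x,\xi')$ has finitely many solutions. Then $d$ is interalgebraic over $A$ with the code of $\{\xi':\varphi(d,\xi')\}$. This set is a finite union of points and intervals in $\Gamma$, or is finite or cofinite in $\bk$. So its code is interalgebraic with a tuple from that sort, and Fact \ref{F:foreign} gives $d\in\acl(A)$.

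For $\xi\in\RV$ and $\gamma=v(\xi)$, we thus have $d\notin\acl(A\gamma)$. So we can choose $\xi_0\equiv_{A\gamma}\xi$ with $d\notin\acl(A\xi_0)$. Apply the first paragraph to $\xi/\xi_0\in\bk^\times$ over $A\xi_0$.
\end{proof}

\begin{proposition}\label{P:torsion}
If $D$ is not exceptional, then every finite subgroup $H\leq G(\CK)$ contained in $\nu=\nu_D$ is trivial.
\end{proposition}
\begin{proof}
We may assume $r=r_D>0$. Then $D$ is unstable, and we use the map $f:X\to D^r$ fixed above.

\medskip\noindent\textbf{Case 1: $\CK$ is $T$-convex or $D\neq\Gamma$.}
Take $A\sub K$ with $H\sub\dcl(A)$. Let $x$ be generic in $X$ over $A$, and identify the finite set $Hx$ with its code. We claim that, after enlarging $A$ while keeping $x$ generic, $x\in\dcl(A,Hx)$.

In the $T$-convex case this is Lemma \ref{L:acl=dcl}. In the $V$-minimal case, that lemma gives the claim once finitely many elements of $\RV$ are added to $A$, and $f(x)$ stays independent by Lemma \ref{L:RV}. In the $p$-adic case $D=K$, so the finite set $f(Hx\cap X)$ is coded by a tuple $c$ from $K$. By definable Skolem functions, $\dcl(Ac)$ is a model. Hence $x\in\acl(Ac)=\dcl(Ac)\sub\dcl(A,Hx)$.

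So $x=s(Hx)$ for an $A$-definable function $s$. The set $Y=\{y\in X:y=s(Hy)\}$ contains $x$, so it is large, and it meets each coset $Hy$ at most once. Thus $H\cap YY^{-1}=\{e\}$. But $H\sub\nu\sub YY^{-1}$.

\medskip\noindent\textbf{Case 2: $D=\Gamma$ and $\CK$ is not $T$-convex.}
We show that $\nu$ is torsion-free. Translating $X$, assume $\nu\sub X$. Then $P=\{(x,y)\in X\times X:xy\in X\}$ contains $\nu\times\nu$, so it has rank $2r$. The set $\{(f(x),f(y),f(xy)):(x,y)\in P\}$ has finite fibers over $\Gamma^{2r}$. By Fact \ref{F:settings} it is covered by the graphs of finitely many affine maps with rational coefficients. So on a definable subset of $P$ of rank $2r$ we have
\[
Nf(xy)=\alpha(x)+\beta(y),
\]
for an integer $N\geq1$ and definable functions $\alpha,\beta$. By Lemma \ref{L:chart}(2) and Proposition \ref{P:nu}(2), this subset contains $a\nu\times\nu b$ for some $a,b\in G(\CK)$. For $z\in\nu$ put $\theta(z)=Nf(azb)-Nf(ab)$. Then
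\[
\theta(zz')=\bigl(\alpha(az)-\alpha(a)\bigr)+\bigl(\beta(z'b)-\beta(b)\bigr)=\theta(z)+\theta(z').
\]
The kernel $L$ of $\theta$ is a finite subgroup of $G(\CK)$, say of order $n$, and $\nu/L$ is torsion-free abelian.

The centralizer of $L$ in $\nu$ has finite index, so it equals $\nu$ by Proposition \ref{P:nu}(3). Commutators in $\nu$ lie in the central subgroup $L$, so
\[
(zz')^{2n}=z^{2n}z'^{2n}[z',z]^{n(2n-1)}=z^{2n}z'^{2n}.
\]
Thus $z\mapsto z^{2n}$ is an endomorphism of $\nu$, and its kernel is $L$. Its image is type-definable of rank $r$, so it equals $\nu$, again by Proposition \ref{P:nu}(3). Hence $\nu\cong\nu/L$ is torsion-free.
\end{proof}

\section{Commutation and the main theorem}

\begin{lemma}\label{L:normalize}
For any distinguished sorts $D$ and $E$, the group $\nu_E$ normalizes $\nu_D$.
\end{lemma}
\begin{proof}
If $r_D=0$ or $D$ is stable, then $\nu_D$ is a definable normal subgroup. Otherwise let $X$ be the $D$-large set of Lemma \ref{L:chart}. Let $Y$ be any $D$-large set and let $W$ be $E$-large. Take $(w,x,y)$ generic in $W\times X\times Y$ over $A$, and put $c=x^{-1}wy$. By Lemma \ref{L:generic} over $Aw$, the point $x$ is generic over $Awc$, and it lies in $wYc^{-1}$. Lemma \ref{L:chart}(1) gives a $D$-large $Z\sub wYc^{-1}$ defined over $xt$, where $\rk(w/Axt)=\rk(w/Ax)=r_E$. The set
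\[
W'=\{u\in W:u^{-1}ZZ^{-1}u\sub YY^{-1}\}
\]
is defined over $Axt$ and contains $w$, so it is $E$-large. By Proposition \ref{P:nu}(2), each $g\in\nu_E$ has the form $hu$ with $h\in G(\CK)$ and $u\in W'(\widehat\CK)$. Therefore
\[
g^{-1}\nu_Dg=u^{-1}\nu_Du\sub YY^{-1}.
\]
This holds for every $D$-large $Y$, so $g^{-1}\nu_Dg\sub\nu_D$ for all $g\in\nu_E$.
\end{proof}

List the distinguished sorts as $D_1,\dots,D_4$, and write $\nu_i$ for $\nu_{D_i}$.

\begin{lemma}\label{L:kernel}
The set $M=\{(g_1,\dots,g_4)\in\nu_1\times\dots\times\nu_4:g_1g_2g_3g_4=e\}$ is a finite subset of $G(\CK)^4$.
\end{lemma}
\begin{proof}
Suppose $(g_1,\dots,g_4)\in M\setminus G(\CK)^4$. Choose a maximal $J\sub\{g_1,\dots,g_4\}$ such that some $g_i$ is not algebraic over $K\cup J$. As the product is $e$, some $g_j$ with $j\neq i$ is not algebraic over $K\cup J$ either. By maximality, $g_i$ and $g_j$ are interalgebraic over $K\cup J$. They are interalgebraic over $K$ with tuples from $D_i$ and $D_j$ respectively, which contradicts Fact \ref{F:foreign} in $\widehat\CK$. So $M\sub G(\CK)^4$. Since $M$ is type-definable over $\CK$, it is finite by saturation of $\widehat\CK$.
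\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) is Proposition \ref{P:nu}.

Let $i\neq j$. By Lemma \ref{L:kernel}, $\nu_i\cap\nu_j$ is a finite subgroup of $G(\CK)$. One of $D_i$, $D_j$ is not exceptional, so this subgroup is trivial by Proposition \ref{P:torsion}. By Lemma \ref{L:normalize} it contains $[\nu_i,\nu_j]$. Hence the four groups commute pairwise.

Multiplication $\nu_1\times\dots\times\nu_4\to G(\widehat\CK)$ is therefore a homomorphism, with kernel $M$. The $i$-th projection of $M$ is a finite subgroup of $G(\CK)$ contained in $\nu_i$. By Proposition \ref{P:torsion}, at least three of these projections are trivial. The equation $g_1g_2g_3g_4=e$ then makes the fourth trivial. So the group generated by the $\nu_i$ is their internal direct product. It is type-definable, being the image of a type-definable set under a definable map. Finally, $r_D>0$ for some $D$ by Fact \ref{F:exists}, so this group is infinite.
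\end{proof}

\end{document}
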